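# A short proof of global existence for spherically symmetric Euler–Poisson flows with a general pressure law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Chen, Huang, Li, Wang and Wang on global finite-energy solutions of the gravitational Euler–Poisson equations with large spherically symmetric data, including white dwarfs below the Chandrasekhar mass. The approximate solutions come from a finite system of ODEs, and the entropies from one linear ODE. Its high frequencies reduce the Young measure, by Plancherel's theorem. Its low frequencies give the momentum equation, with no higher integrability of the velocity.

## 1. Introduction

### The theorem

Consider, on $(0,\infty)\times\mathbb R^3$,
$$
\rho_t+\operatorname{div}\mathcal M=0,\qquad 
\mathcal M_t+\operatorname{div}\frac{\mathcal M\otimes\mathcal M}{\rho}+\nabla P(\rho)+\rho\nabla\Phi=0,\qquad \Delta\Phi=\rho, \tag{1.1}
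$$
with $\Phi\to0$ as $r=|\mathbf x|\to\infty$. We assume the following, with $\kappa_1,\kappa_2>0$ and $0\le j\le3$.

* **(P1)** $P\in C^1[0,\infty)\cap C^3(0,\infty)$, and $P'>0$, $2P'+\rho P''>0$ for $\rho>0$.
* **(P2)** $P=\kappa_1\rho^{\gamma_1}(1+\mathcal P_1)$, where $1<\gamma_1<3$ and $\rho^j\mathcal P_1^{(j)}=O(\rho^{\gamma_1-1})$ as $\rho\to0$.
* **(P3)** $P=\kappa_2\rho^{\gamma}(1+\mathcal P_2)$, where $\gamma>6/5$ and $\rho^j\mathcal P_2^{(j)}\to0$ as $\rho\to\infty$.

Let $e(\rho)=\int_0^\rho P(s)s^{-2}ds$. The data $\rho_0(r)\ge0$ and $\mathcal M_0=m_0(r)\mathbf x/r$ have finite mass and energy,
$$
M=\int\rho_0\,d\mathbf x,\qquad E_0=\int\Big(\frac{m_0^2}{2\rho_0}+\rho_0e(\rho_0)\Big)d\mathbf x .
$$

The critical mass $M_c$ is that of [1]. For $\gamma=4/3$ it is the Chandrasekhar mass, that is, the mass of the Lane–Emden steady star with pressure $\kappa_2\rho^{4/3}$. For $b>0$ put
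$$
\lambda=\frac1{3(\gamma-1)},\qquad S_b=\sup_{\rho>0}\frac{\rho^{\gamma-1}}{b+e(\rho)},\qquad B_b=\tfrac23(2\pi^2)^{-2/3}(4\pi)^{\lambda-1}S_b^\lambda .
$$
For $\gamma<4/3$, $M_c=\sup_bM_c(b)$, where $M_c(b)$ is the value of $M$ for which
$$
(4-3\gamma)(\lambda B_b)^{-\frac1{\lambda-1}}M^{-\frac{5\gamma-6}{4-3\gamma}}-\frac{bM}{4\pi}=\frac{E_0}{4\pi}. \tag{1.2}
$$

**Theorem 1.** *Assume (P1)–(P3), and $M<M_c$ if $\gamma\le4/3$. Then (1.1) has a global spherically symmetric finite-energy solution, in the following sense.*

1. *$\rho\ge0$, and $\mathcal M$ and $\mathcal M/\sqrt\rho$ vanish a.e. on $\{\rho=0\}$.*
2. *The mass and momentum equations hold, with their initial data, against all test functions in $C^1_c([0,\infty)\times\mathbb R^3)$. For a.e. $t$, Poisson's equation holds against $C_c^1(\mathbb R^3)$.*
3. *For a.e. $t>0$,*
$$
\int\Big(\frac{|\mathcal M|^2}{2\rho}+\rho e+\frac{|\nabla\Phi|^2}2\Big)d\mathbf x\le C(E_0,M),\qquad
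\int\Big(\frac{|\mathcal M|^2}{2\rho}+\rho e-\frac{|\nabla\Phi|^2}2\Big)d\mathbf x\le E_0-\int\frac{|\nabla\Phi_0|^2}2d\mathbf x .
$$

This contains the main theorem of [1] (Theorem 2.3 there). That theorem also assumes $\gamma\le\gamma_1$, bounds on a fourth derivative, and a power rate in (P3).

### Previous work

Compensated compactness for polytropic gases is due to DiPerna [4], Ding–Chen–Luo [5], Lions–Perthame–Tadmor [6] and Lions–Perthame–Souganidis [7]. Chen and LeFloch [8] treated bounded solutions for general pressures. The finite-energy theory was developed by LeFloch–Westdickenberg [9], Chen–Perepelitsa [10] and Schrecker–Schulz [11].

For (1.1), existence was proved for polytropes by Chen–He–Wang–Yuan [2] and for general pressures in [1]. Carrillo, Charles, Chen and Yuan [3] have since extended it to Riesz potentials, again by compensated compactness. I know of no earlier proof for general pressures that is simpler than the one in [1].

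### What is new

The contribution is the proof, which replaces each of the main components of [1].

| In [1] | Here |
|---|---|
| Navier–Stokes free boundary problem, Bresch–Desjardins estimate, two successive limits | A finite system of ODEs and one limit (§§4–5) |
| Expansions of the entropy and flux kernels, with separate large-density estimates | One linear ODE, estimated uniformly in the density (§2) |
| Fractional derivatives and products of singular distributions | Wave packets and Cauchy–Schwarz (§3) |
| A singular Goursat problem, used to bound $\rho\lvert u\rvert^3$ | No such bound: the entropy of frequency $\xi$ has production $O(\xi^2)$, and we let $\xi\to0$ (§6) |

The Navier–Stokes–Poisson results that [1] obtains along the way are not part of Theorem 1, and we do not reprove them.

Several ideas are borrowed. The three-entropy identity and the final interval argument in §3 come from [7, 8], and high-frequency entropies go back to Lax [12]. Positivity of the kernel is in [8]; our proof views it as Kac's telegraph process [13]. The scheme uses Godunov's acoustic solver (see [14]), and Lemma 8 is the usual pressure estimate [9, 10]. The limit $\xi\to0$ is in the spirit of renormalization in the velocity [15]. The case $\gamma=4/3$ of Lemma 4 is a transport argument of the type used in [16].

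### Results used without proof

* **Young measures** [17]. A sequence $z_h$ bounded in $L^1_{loc}$ has a subsequence generating probability measures, with averages $\langle\cdot\rangle$. For continuous $\phi$, we have $\phi(z_h)\rightharpoonup\langle\phi\rangle$ if $\phi(z_h)$ is equi-integrable, and $\int\langle\phi\rangle\le\liminf\int\phi(z_h)$ if $\phi\ge0$. Dirac masses correspond to local convergence in measure.
* **The div–curl lemma** [18]. Write $A\wedge B=A_1B_2-A_2B_1$. Let $A_h\rightharpoonup A$ and $B_h\rightharpoonup B$ in $L^2$ of a rectangle. Suppose their divergences are precompact in $W^{-1,1}=(W^{1,\infty}_0)^*$ and $A_h\wedge B_h$ is equi-integrable. Then $A_h\wedge B_h\rightharpoonup A\wedge B$.
* **The sharp Sobolev inequality** [19, §8.3]: $\|\Phi\|_6^2\le\frac43(2\pi^2)^{-2/3}\|\nabla\Phi\|_2^2$ for $\Phi$ on $\mathbb R^3$ vanishing at infinity.

## 2. Entropies from one ODE

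Put
$$
c=\sqrt{P'(\rho)},\qquad a=\rho c,\qquad k=\int_0^\rho\frac{c(s)}s\,ds,\qquad \theta=\frac{\gamma_1-1}2\in(0,1),\qquad \ell=\frac{1+\theta}{2\theta}>1 .
$$
The quantities $c$, $k$, $\sqrt e$ and $P/a$ are all comparable to $\rho^\theta$ for $\rho\le1$, and to $\rho^{(\gamma-1)/2}$ for $\rho\ge1$. In particular,
$$
P\asymp\rho e\asymp\rho c^2,\qquad a+\rho^\gamma\lesssim\rho+P,\qquad c^2\lesssim1+P,\qquad \frac\rho k+\frac\rho{\sqrt a}\lesssim1+\rho. \tag{2.1}
$$

We use $k\in(0,\infty)$ as the independent variable. In this section primes denote $d/dk$, except on $P$. Note that $dP/dk=a$ and $de/dk=P/a$. Set
$$
\beta=\frac{a'}{2a}=\frac{2P'+\rho P''}{4c^3}>0,\qquad Q=\beta'+\beta^2 .
$$
As $k\to0$, (P2) gives $\sqrt a\asymp k^\ell$, $k\beta=\ell+O(k^2)$ and $(k\beta)'=O(k)$. Together with (P3), this yields
$$
\beta\le C/k,\qquad |Q|\le C/k^2,\qquad \tilde Q:=Q-\ell(\ell-1)k^{-2}\in L^1(0,\infty). \tag{2.2}
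$$

An *entropy pair* (per unit mass) is a solution $(\eta,q)(k,u)$ of
$$
q_u=a\eta_k,\qquad q_k=a\eta_u .
$$
One example is $(u,P)$. For $\xi\in\mathbb R$, the functions
$$
\eta^\xi=F(k)e^{i\xi u},\qquad q^\xi=iaH(k)e^{i\xi u}
$$
form an entropy pair if $F'=-\xi H$ and $(aH)'=\xi aF$. For real $F,H$ and $U=F+iH$, this reads
$$
U'=i\xi U-\beta(U-\bar U). \tag{2.3}
$$

**Lemma 1.** *Equation (2.3) has a solution $U_\xi(k)$, continuous in $(\xi,k)$, with $U_{-\xi}=\bar U_\xi$ and*
$$
|U_\xi|\le1,\qquad |U_\xi-1|\le|\xi|k,\qquad |aH|\le|\xi|P,\qquad |F-1|\le\xi^2e .
$$
*Moreover $aH/\xi\to P$ as $\xi\to0$.*

*Proof.* Every solution satisfies $(|U|^2)'=-4\beta H^2\le0$ and $(|U-1|^2)'\le2|\xi||U-1|$. Let $U^\delta$ equal $1$ for $k\le\delta$ and solve (2.3) for $k\ge\delta$. Then $|U^\delta|\le1$ and $|U^\delta-1|\le|\xi|k$. Differences of solutions are solutions, so $|U^\delta-U^{\delta'}|\le|\xi|\max(\delta,\delta')$. Let $U_\xi=\lim_{\delta\to0}U^\delta$. The remaining claims follow from $aH=\xi\int_0^kaF$ and $F=1-\xi\int_0^kH$. ∎

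Consequently,
$$
|\eta^\xi|\le1,\quad |q^\xi|\le a,\quad |\eta^\xi_u|,|\eta^\xi_k|\le|\xi|,\quad |\eta^\xi_{uu}|,|\eta^\xi_{uk}|\le\xi^2 . \tag{2.4}
$$
The function $W_\xi=\sqrt a\,U_\xi$ solves
$$
W'=i\xi W+\beta\bar W. \tag{2.5}
$$

**Lemma 2.** *There are a real constant $\omega_0$ and a real measurable function $\Lambda(\xi)$, $\xi>0$, with $|\Lambda(\xi)|\asymp\sqrt a\,|_{k=1/(2\xi)}$, such that the following holds with $\vartheta=\xi k+\omega_0$. For all $k,\xi>0$,*
$$
|W_\xi/\Lambda|\le C,\qquad |W_\xi/\Lambda-e^{i\vartheta}|\le C(1+1/k)/\xi. \tag{2.6}
$$
*For each fixed $k$ there is a real $d(k)$ such that, as $\xi\to\infty$,*
$$
W_\xi/\Lambda=e^{i\vartheta}+\frac i\xi\Big(d\,e^{i\vartheta}+\frac\beta2e^{-i\vartheta}\Big)+o(1/\xi). \tag{2.7}
$$

*Proof.* Put $Y=\operatorname{Re}W$ and $V=W-i\beta Y/\xi$. By (2.5),
$$
V=Y-iY'/\xi,\qquad Y''=(Q-\xi^2)Y,\qquad V'=i\xi V-iQY/\xi .
$$
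Let $k_\xi=1/(2\xi)$. For $k\ge k_\xi$ we have $\beta/\xi\le C$, so $|V|\asymp|W|$. Also $\int_{k_\xi}^\infty|Q|/\xi\le C$. By Gronwall's inequality and $\frac12\le|U_\xi(k_\xi)|\le1$, it follows that $|V|\asymp\sqrt{a(k_\xi)}$ on $[k_\xi,\infty)$, and that $e^{-i\xi k}V$ has a limit $\Lambda e^{i\omega}$ as $k\to\infty$. For $k\le k_\xi$ we have $|W|\le\sqrt{a(k_\xi)}$. This proves the first bound in (2.6).

Divide $W,V,Y$ by $\Lambda$. Then
$$
V(k)=e^{i(\xi k+\omega)}+\frac i\xi\int_k^\infty e^{i\xi(k-\tau)}Q(\tau)Y(\tau)\,d\tau .
$$
Hence $V$ and $W$ both equal $e^{i(\xi k+\omega)}+O(1/(\xi k))$. Insert $Y=\cos(\xi\tau+\omega)+O(1/(\xi\tau))$ in the integral. For fixed $k$, the Riemann–Lebesgue lemma gives
$$
W=e^{i(\xi k+\omega)}\Big(1+\frac i{2\xi}\int_k^\infty Q\Big)+\frac{i\beta}\xi\cos(\xi k+\omega)+o(1/\xi).
$$
It remains to find $\omega_0$ such that $\xi(\omega(\xi)-\omega_0)$ is bounded and converges as $\xi\to\infty$.

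Apply the same construction to the model $a=k^{2\ell}$, and call the normalized real part $Y_0$. In the model $U_\xi(k)=U_1(\xi k)$, so its phase is a constant $\omega_0$. Choose the sign of $\Lambda$ so that $|\omega-\omega_0|\le\pi/2$.

The Wronskian $Y'Y_0-YY_0'$ has derivative $\tilde QYY_0$. It is $O(k^{2\ell-1})$ as $k\to0$, and tends to $-\xi\sin(\omega-\omega_0)$ as $k\to\infty$. We obtain the classical phase-shift formula
$$
\xi\sin(\omega-\omega_0)=-\int_0^\infty\tilde Q\,YY_0\,dk .
$$
Thus $\omega-\omega_0=O(1/\xi)$. Therefore $YY_0-\cos^2(\xi k+\omega_0)\to0$ pointwise and boundedly. By Riemann–Lebesgue, $\xi(\omega-\omega_0)\to-\frac12\int\tilde Q$. ∎

We have $|W_\xi|\le\sqrt a$, and $|W_\xi|\le C|\xi|^{-\ell}$ for $|\xi|\ge1$. Since $\ell>1$, the kernel
$$
f(k,y)=\frac1{2\pi}\int W_\xi(k)e^{-i\xi y}d\xi
$$
is real and continuous, and $|f|\le C(1+\sqrt a)$.

**Lemma 3.** *We have $f>0$ for $|y|<k$, $f=0$ for $|y|\ge k$, and $\int f\,dy=\sqrt a$. Moreover,*
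$$
f(k,y)\le C(1+\sqrt a)\frac{|k+y|}k,\qquad f(k,y)=o(|k+y|)\ \text{ as }y\to-k. \tag{2.8}
$$

*Proof.* For $0<\kappa<k$, equation (2.5) gives
$$
W(k)=e^{i\xi(k-\kappa)}W(\kappa)+\int_\kappa^k\beta(\tau)e^{i\xi(k-\tau)}\bar W(\tau)\,d\tau .
$$
Solve this by iteration, with $\kappa=\delta$ and $W(\delta)=\sqrt{a(\delta)}$. Since $\beta>0$, each iterate is, as a function of $\xi$, the Fourier transform of a positive measure on $[-k,k]$. This property survives pointwise limits, so it holds for $\sqrt a\,U^\delta$ and then for $W_\xi$. Thus $f\ge0$, $f=0$ for $|y|\ge k$, and $\int f=W_0=\sqrt a$.

Fourier inversion of the same identity gives
$$
f(k,y)=f(\kappa,y-k+\kappa)+\int_\kappa^k\beta(\tau)f(\tau,k-\tau-y)\,d\tau. \tag{2.9}
$$
For $-k<y\le0$, take $\kappa=(k-y)/2\ge k/2$. The first term vanishes. The integral is over an interval of length $(k+y)/2$. Its integrand is at most $C(1+\sqrt{a(k)})/k$, and tends uniformly to $\beta(k)f(k,k)=0$ as $y\to-k$. This proves (2.8), which is immediate for the other values of $y$.

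Suppose $f(k,y)=0$ with $|y|<k$. By (2.9), $f(\tau,k-\tau-y)=0$ for all $\tau<k$. Applying (2.9) at these points gives $f(\kappa,k-2\tau-y+\kappa)=0$ for $\kappa<\tau<k$. For small $\kappa$, these arguments cover $[-\kappa,\kappa]$. This contradicts $\int f(\kappa,\cdot)>0$. ∎

## 3. Reduction of Young measures

A *state* is a point $(\rho,\sqrt\rho\,u)\in[0,\infty)\times\mathbb R$. The vector
$$
E_\xi=(\rho\eta^\xi,\ \rho u\eta^\xi+q^\xi),
$$
set to zero when $\rho=0$, is a continuous function of the state.

We say that a vector has *amplitudes* $A^\pm$ if it equals
$$
A=\frac{\rho}{2\sqrt a}\big(A^+(1,u+c)+A^-(1,u-c)\big).
$$
For two such vectors,
$$
A\wedge B=\tfrac\rho2(A^-B^+-A^+B^-). \tag{3.1}
$$
The amplitudes of $E_\xi$ are $W_\xi e^{i\xi u}$ and $\bar W_\xi e^{i\xi u}$. In particular $\bar E_\xi=E_{-\xi}$, and
$$
|E_\xi|\lesssim\rho(1+|u|+c),\qquad |E_\xi\wedge E_\zeta|\le\rho a. \tag{3.2}
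$$

**Theorem 2.** *Let $\nu$ be a probability measure on states with $\langle\rho P+\rho u^2\rangle<\infty$ and*
$$
\langle E_\xi\wedge E_\zeta\rangle=\langle E_\xi\rangle\wedge\langle E_\zeta\rangle\qquad\text{for all }\xi,\zeta\in\mathbb R. \tag{3.3}
$$
*Then $\nu$ is concentrated on $\{\rho=0\}$ or is a Dirac mass.*

*Proof.* Write $z=u-k$ and $w=u+k$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R,ds)$. By (2.1), the bounds in (3.2) are $\nu$-integrable, and so is
$$
\rho(1+\sqrt a)(1+1/k). \tag{3.4}
$$
By Fubini's theorem, (3.3) extends to superpositions of the $E_\xi$ with weights in $L^1(d\xi)$.

**Step 1: kernels and wave packets.** Let $K(s)$ be the real vector with amplitudes $f^\pm(s)=f(k,\pm(s-u))$. Its mollifications in $s$ are superpositions of this kind. Since $|u|\le|s|+k$ wherever $K(s)\neq0$,
$$
|K(s)|\lesssim(1+\rho)(1+|s|+k),\qquad |K(s)\wedge K(s')|+|K(s)\wedge E_\xi|\lesssim\rho(1+a).
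$$
By dominated convergence, (3.3) also holds with $K(s)$ in either or both slots. The first component satisfies $0\le K_1\lesssim1+\rho$. Hence
$$
\chi(s)=\langle K_1(s)\rangle
$$
is nonnegative, bounded and continuous.

Fix a nonzero real $\psi\in C_c^\infty(1,2)$, and for $N\ge1$ put
$$
Z(s)=\int\psi(\xi/N)\Lambda(\xi)^{-1}E_\xi e^{-i\xi s}d\xi .
$$
Any three vectors in $\mathbb C^2$ satisfy $(B\wedge C)A+(C\wedge A)B+(A\wedge B)C=0$. Apply this to $\langle K\rangle,\langle\bar Z\rangle,\langle Z\rangle$, take first components, and use (3.3). This gives
$$
|\chi\,\langle\bar Z\wedge Z\rangle|\le2|\langle Z_1\rangle|\,|\langle K\wedge Z\rangle| .
$$
By the Cauchy–Schwarz and Minkowski inequalities,
$$
\Big|\Big\langle\int\chi\;\bar Z\wedge Z\,ds\Big\rangle\Big|\le2\,\big\langle\|Z_1\|\big\rangle\,\big\langle\|K\wedge Z\|\big\rangle. \tag{3.5}
$$

We shall let $N\to\infty$. Define the Schwartz functions
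$$
G(y)=\int\psi(\xi)e^{-i\xi y}d\xi,\qquad L(y)=\int\xi^{-1}\psi(\xi)e^{-i\xi y}d\xi .
$$
They satisfy $c_0:=\int\bar GL=2\pi\int\psi^2/\xi>0$. Put $G_p(s)=NG(N(s-p))$ and $L_p(s)=L(N(s-p))$. By Lemma 2 and Plancherel's theorem, the amplitudes of $Z$ are
$$
Z^+=e^{i\omega_0}G_w+R^+,\qquad Z^-=e^{-i\omega_0}G_z+R^-,
$$
where, uniformly in the state,
$$
\|Z^\pm\|\le CN^{1/2},\qquad \|R^\pm\|\le C(1+1/k)N^{-1/2}. \tag{3.6}
$$
For each fixed state with $\rho>0$, up to errors of norm $o(N^{-1/2})$,
$$
R^+=id\,e^{i\omega_0}L_w+\tfrac{i\beta}2e^{-i\omega_0}L_z,\qquad
R^-=-id\,e^{-i\omega_0}L_z-\tfrac{i\beta}2e^{i\omega_0}L_w. \tag{3.7}
$$

**Step 2: the right side of (3.5) tends to zero.** By (2.1) and (3.6), $\langle\|Z_1\|\rangle\le CN^{1/2}$. Also $K\wedge Z=\frac\rho2(f^-Z^+-f^+Z^-)$. Now
$$
N^{1/2}\|f^-G_w\|=\big\|Nf(k,-k-y/N)\,G(y)\big\|_{L^2(dy)} .
$$
By (2.8), this is at most $C(1+\sqrt a)/k$ and tends to zero.

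By (3.6), $N^{1/2}\|f^-R^+\|\le C(1+\sqrt a)(1+1/k)$. This also tends to zero, by (3.7), because $f^-$ is bounded, continuous, and zero at $w$ and $z$.

The term $f^+Z^-$ is symmetric. Dominated convergence, with majorant (3.4), gives $N^{1/2}\langle\|K\wedge Z\|\rangle\to0$.

**Step 3: the left side of (3.5).** By (3.1), $\bar Z\wedge Z=i\rho\operatorname{Im}(\overline{Z^-}Z^+)$. We expand
$$
\overline{Z^-}Z^+=e^{2i\omega_0}\bar G_zG_w+e^{i\omega_0}\bar G_zR^++\overline{R^-}Z^+ .
$$
Since $w-z=2k$, we have $\int|G_zG_w|\le CN(1+Nk)^{-2}\le C/k$. With (3.6), this gives $\int|Z^-Z^+|\le C(1+1/k)$.

Fix a state with $\rho>0$ and use (3.7). Products of packets with different centres tend to zero in $L^1$, and so does $\overline{R^-}R^+$. For equal centres, $\int\chi\bar G_pL_p\to c_0\chi(p)$. Hence
$$
\int\chi\,\overline{Z^-}Z^+ds\to\tfrac i2c_0\beta\,\big(\chi(z)+\chi(w)\big).
$$
Dominated convergence and Step 2 now give
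$$
\big\langle\rho\beta\,(\chi(z)+\chi(w))\big\rangle=0, \tag{3.8}
$$
where the integrand is zero at vacuum.

**Step 4: conclusion.** Let $S=\operatorname{supp}\nu\cap\{\rho>0\}$, and suppose $S\ne\emptyset$. For every state in $S$, (3.8) and $\beta>0$ give $\chi(z)=\chi(w)=0$, while Lemma 3 gives $\chi>0$ on $(z,w)$. So $(z,w)$ is a connected component of $\{\chi>0\}$. Distinct states of $S$ therefore have disjoint intervals.

Fix a state in $S$. It is isolated in $S$, so it is an atom, of mass $p>0$. For $s,s'$ in its interval, (3.3) becomes
$$
(p-p^2)\,K(s)\wedge K(s')=0,
$$
with $K$ evaluated at that state. If $p<1$, then $f^+$ and $f^-$ are proportional by (3.1). They have the same integral, so they are equal. Then $W_\xi(k)$ is real for all $\xi$, which contradicts $aH/\xi\to P>0$. Hence $p=1$. ∎

## 4. Approximate solutions

The case $M=0$ is trivial, so assume $M>0$. Put $\bar M=M/4\pi$ and $\bar E=E_0/4\pi$. For a radial density, define
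$$
X(r)=\int_0^r\rho s^2ds,\qquad \mathcal I[\rho]=\int_0^\infty\rho e\,r^2dr,\qquad \mathcal G[\rho]=\int_0^\infty X\rho\,r\,dr=\frac12\int_0^\infty\frac{X^2}{r^2}dr .
$$
The potential $\Phi=-\int_r^\infty Xs^{-2}ds$ solves $\Delta\Phi=\rho$ weakly, and $\|\nabla\Phi\|_2^2=8\pi\mathcal G$.

### The mass condition

**Lemma 4.** *There are an increasing function $\Omega\ge0$ and a number $I_*$ with $I_*-\Omega(I_*)>\bar E$, such that*
$$
\mathcal G[\rho]\le\Omega(\mathcal I[\rho])
$$
*for every radial step function $\rho$ of mass at most $M$ that is positive on a ball and zero outside it.*

*Proof.* Use $\|\nabla\Phi\|_2^2\le\|\rho\|_{6/5}\|\Phi\|_6$, the Sobolev and Hölder inequalities, and $\rho^\gamma\le S_b\,\rho(b+e)$. They give
$$
\mathcal G\le\frac{(2\pi^2)^{-2/3}}{6\pi}\|\rho\|_{6/5}^2\le B_bM^{(5\gamma-6)\lambda}(b\bar M+\mathcal I)^\lambda .
$$
For $\gamma\neq4/3$, let $\Omega(\mathcal I)$ be the right side. If $\gamma>4/3$, then $\lambda<1$ and any large $I_*$ works. If $\gamma<4/3$, choose $b$ with $M<M_c(b)$. The maximum of $I-\Omega(I)$ over $I\ge-b\bar M$ is the left side of (1.2), which then exceeds $\bar E$. Let $I_*$ be the maximizer.

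Let $\gamma=4/3$, and suppose first that $\rho$ has mass $M_c$. Use the enclosed mass $x=X(r)$ as the variable. Let $r(x)$ and $R(x)$ be the radii for $\rho$ and for the Lane–Emden star $\rho_s$. Then $r_x=1/(\rho r^2)$ and $R_x=1/(\rho_sR^2)$. The pressure $p=\kappa_2\rho_s^{4/3}$ satisfies $p_x=-x/R^4$ and vanishes at the surface. With $y=\rho_s^{1/3}R/r$, integration by parts gives
$$
\mathcal G=\int\frac xr\,dx=\int p\,\Big(\frac{R^4}r\Big)_xdx=\kappa_2\int\Big(4y-\frac{y^4}\rho\Big)dx\le3\kappa_2\int\rho^{1/3}dx .
$$
Multiplying $\rho$ by a constant, we get $\mathcal G\le(M/M_c)^{2/3}\int3\kappa_2\rho^{4/3}r^2dr$ for mass at most $M$. Since $e\sim3\kappa_2\rho^{1/3}$ at infinity and $M<M_c$, we may take $\Omega(I)=(1-\epsilon)I+C$ for some $\epsilon>0$, and $I_*$ large. ∎

### The scheme

Let $h=\bar M/(n+1)$, $x_j=jh$ and $\delta=1/\log n$, with $n$ large. We truncate Newton's potential $1/r$. Choose a smooth $\Gamma$ with $\Gamma(\infty)=0$ and $0\le-\Gamma'\le r^{-2}$, such that $-\Gamma'=r^{-2}$ on $[2\delta,1/(2\delta)]$ and $\Gamma'=0$ outside $[\delta,1/\delta]$.

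The unknowns are radii $0=r_0<r_1<\dots<r_n$ and velocities $u_1,\dots,u_n$. The shell $I_j=(r_{j-1},r_j)$ has velocity $u_j$ and density $\rho_j=3h/(r_j^3-r_{j-1}^3)$. Outside is vacuum: $\rho_{n+1}=u_{n+1}=0$. We write $P_j=P(\rho_j)$, and so on.

For $1\le j\le n$, define the interface velocity $u_j^*$ and pressure $p_j^*$ by
$$
p_j^*=P_j-a_j(u_j^*-u_j)=P_{j+1}+a_{j+1}(u_j^*-u_{j+1}). \tag{4.1}
$$
In particular $p_n^*=0$. Put $u_0^*=p_0^*=0$. Solving (4.1) and using $P/a\asymp\sqrt e$, we find
$$
u_j^*=\frac{a_ju_j+a_{j+1}u_{j+1}+P_j-P_{j+1}}{a_j+a_{j+1}},\qquad \sum|u_j^*|^2\le C\sum(u_j^2+e_j). \tag{4.2}
$$
With $g_j=-x_{j-1}\Gamma'(r_j)$, the scheme is
$$
\dot r_j=u_j^*,\qquad h\dot u_j=-r_j^2(p_j^*-P_j)+r_{j-1}^2(p_{j-1}^*-P_j)-hg_j. \tag{4.3}
$$
Its right side is locally Lipschitz. Let $\rho_h$, $u_h$ and $m_h=\rho_hu_h$ be the resulting step functions. The discrete gravitational energy satisfies
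$$
0\le\mathcal G_h:=\sum hx_{j-1}\Gamma(r_j)\le\mathcal G[\rho_h],
$$
because $X/r\ge x_{j-1}/r_j$ on $I_j$.

**Initial data.** Let $R_0(x)$ be the least $r$ with $\int_0^r\rho_0s^2ds=x$. Take $r_j(0)=R_0(x_j)$ and $u_j(0)=h^{-1}\int_{I_j}m_0r^2dr$. Then $\rho_h(0)$ and $m_h(0)$ are the shell averages of $\rho_0$ and $m_0$. By Jensen's inequality, $\sum h(u_j^2/2+e_j)\le\bar E$ at $t=0$.

The primitives of $(\rho_h(0)-\rho_0)r^2$ and $(m_h(0)-m_0)r^2$ vanish at the nodes, so they are uniformly $O(h)$ and $O(\sqrt h)$. Hence the data converge against $C^1_c$ functions. Finally, Fatou's lemma gives
$$
\liminf\mathcal G_h(0)\ge\int_0^{\bar M}\frac{x\,dx}{R_0(x)}=\mathcal G[\rho_0]. \tag{4.4}
$$

### Energy

Define the dissipation by
$$
D_j=a_j\big[r_{j-1}^2(u_{j-1}^*-u_j)^2+r_j^2(u_j^*-u_j)^2\big],\qquad D=\sum_{j=1}^nD_j .
$$

**Lemma 5.** *The solution of (4.3) is global, and there are $\varepsilon_h\to0$ with*
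$$
\sum h\Big(\frac{u_j^2}2+e_j\Big)-\mathcal G_h(t)+\frac12\int_0^tD\le\bar E-\mathcal G_h(0)+\varepsilon_ht. \tag{4.5}
$$
*For each $T$, all sufficiently small $h$, and $t\le T$,*
$$
\int\rho_h(u_h^2+e_h)r^2dr+\mathcal G[\rho_h]+\int_0^TD\le C(E_0,M). \tag{4.6}
$$

*Proof.* We have $h\dot e_j=-P_j(r_j^2u_j^*-r_{j-1}^2u_{j-1}^*)$. Apart from gravity, the coefficient of $r_j^2$ in the derivative of $\sum h(u_j^2/2+e_j)$ is
$$
(u_j^*-u_j)(p_j^*-P_j)-(u_j^*-u_{j+1})(p_j^*-P_{j+1}).
$$
By (4.1), it follows that
$$
\frac d{dt}\Big[\sum h\Big(\frac{u_j^2}2+e_j\Big)-\mathcal G_h\Big]=-D+\sum hg_j(u_j^*-u_j)\le-\frac D2+\sum\frac{h^2g_j^2}{2a_jr_j^2}.
$$
Only shells with $\delta\le r_j\le1/\delta$ contribute to the last sum. For these, $g_j^2/r_j^2\le C\delta^{-6}$ and $\sum h/\rho_j\le\delta^{-3}$. Since $1/a\lesssim1+\rho^{-1-\theta}$, the sum is at most $\varepsilon_h:=C\delta^{-12}h^{1-\theta}$, which tends to zero. This proves (4.5).

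For fixed $h$, $\Gamma$ is bounded. So (4.5) and (4.2) bound $\rho_j$, $u_j$, $u_j^*$ and then $r_j$ on bounded time intervals. The shells cannot collapse, and the solution is global.

By (4.5) and Lemma 4, the continuous function $\mathcal I(t)=\mathcal I[\rho_h(t)]$ satisfies $\mathcal I-\Omega(\mathcal I)\le\bar E+\varepsilon_hT$ on $[0,T]$. Also $\mathcal I(0)\le\bar E<I_*$. For small $h$ it therefore never reaches $I_*$ on $[0,T]$. Thus $\mathcal G[\rho_h]\le\Omega(I_*)$, and (4.6) follows. ∎

## 5. The entropy balance

In this section we drop the subscript $h$. On $I_j$, let
$$
\tau=\frac{X-x_{j-1}}h=\frac{r^3-r_{j-1}^3}{r_j^3-r_{j-1}^3}.
$$
For nodal values $b_j$, write $\{b\}=(1-\tau)r_{j-1}^2b_{j-1}+\tau r_j^2b_j$. Define
$$
\sigma=\{1\},\qquad v=\{u^*\},\qquad \alpha=v-\sigma u,\qquad \Pi=\{p^*\}-\sigma P,\qquad g=g_j\quad\text{on }I_j,
$$
and set these to zero for $r>r_n$. Concavity of $s^{2/3}$ gives $\sigma\le r^2$. By Cauchy–Schwarz, (4.1), (4.2) and (4.6),
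$$
|\alpha|\le r\sqrt{D_j/a_j},\quad |\Pi|\le r\sqrt{a_jD_j}\quad\text{on }I_j,\qquad \int\rho v^2r^{-2}dr\le C. \tag{5.1}
$$

A point with fixed $\tau$ moves with velocity $v/r^2$. Hence
$$
X_r=\rho r^2,\qquad X_t=-\rho v,\qquad (\rho r^2)_t+(\rho v)_r=0. \tag{5.2}
$$
Inside $I_j$, the scheme reads $\rho r^2\dot k_j=-av_r$ and $\rho r^2\dot u_j=-\Pi_r-\rho r^2g$. For an entropy pair $(\eta,q)$, we have $(r^2\rho\eta)_t+(\rho\eta v)_r=\rho r^2\dot\eta$, with no interface terms because the interfaces move with the flow. The chain rule now gives, in distributions,
$$
(r^2\rho\eta)_t+\big(\rho\eta v+\sigma q+a\eta_k\alpha+\eta_u\Pi\big)_r=\sigma_r(q-au\eta_k)-\rho r^2g\,\eta_u+\mu. \tag{5.3}
$$
Here $\sigma_r$ is computed inside the shells, and $\mu$ collects the jumps of $\sigma q+a\eta_k\alpha+\eta_u\Pi$:
$$
\mu=\sum_{j=1}^nr_j^2\big[J_j(k_{j+1},u_{j+1})-J_j(k_j,u_j)\big]\delta_{r=r_j},
$$
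$$
J_j(k,u)=q+a\eta_k(u_j^*-u)+\eta_u(p_j^*-P).
$$
For the pair $(u,P)$ we have $J_j\equiv p_j^*$, so $\mu=0$.

**Lemma 6.** *For the pair $(\eta^\xi,q^\xi)$, the total variation of $\mu$ at each time is at most $C\xi^2D$.*

*Proof.* Fix $j$, and call the two adjacent states $L$ and $R$. The entropy equations give
$$
\partial_uJ=a\eta_{ku}(u^*-u)+\eta_{uu}(p^*-P),\qquad \partial_kJ\big|_{u=u^*}=\eta_{uk}(p^*-P).
$$
Follow the path $(k_L,u_L)\to(k_L,u^*)\to(k_R,u^*)\to(k_R,u_R)$. Put
$$
\Sigma=a_L(u^*-u_L)^2+a_R(u^*-u_R)^2,\qquad \Delta=|p^*-P_L|+|p^*-P_R| .
$$
By (2.4) and (4.1), the outer legs together change $J$ by at most $2\xi^2\Sigma$. The middle leg changes it by at most $\xi^2\Delta|k_R-k_L|$.

Let $\hat a=\max(a_L,a_R)$. Since $\beta\le C/k$, we have $dP/dk=a\gtrsim\hat a$ on the upper half of the interval between $k_L$ and $k_R$. Hence $\hat a|k_R-k_L|\lesssim|P_R-P_L|\le\Delta$. By (4.1), $\Delta^2\le2\hat a\Sigma$. So the middle leg also contributes at most $C\xi^2\Sigma$. Multiply by $r_j^2$ and sum over $j$. ∎

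Fix $T$ and a compact interval $\mathcal K\subset(0,\infty)$. Constants may now depend on these, and $o(1)$ denotes functions tending to zero in $L^1((0,T)\times\mathcal K)$ as $h\to0$.

**Lemma 7.** *For fixed $\xi$ and $(\eta,q)=(\eta^\xi,q^\xi)$,*
$$
\operatorname{div}_{t,r}(r^2E_\xi)=2r(q-au\eta_k)-\rho X\eta_u+\mu+o(1)+\partial_r\,o(1). \tag{5.4}
$$

*Proof.* We have $h\ge\rho_jr_j^2|I_j|/3$. So $|I_j|\le Ch/\rho_j$ whenever $I_j$ meets $\mathcal K$. On $I_j$,
$$
0\le\sigma\le r^2,\qquad 0\le r^2g\le X,\qquad 0\le\sigma_r=\frac{3r^2(r_j+r_{j-1})}{r_j^2+r_jr_{j-1}+r_{j-1}^2}\le3r .
$$
Use these bounds on long shells, and $r_{j-1},r_j=r+O(|I_j|)$ on short ones. For small $h$ we get, on $\mathcal K\cap I_j$,
$$
|\sigma-r^2|+|\sigma_r-2r|+|r^2g-X|\le Ch+C\min(1,|I_j|)\le Ch+C\sqrt{h/\rho}. \tag{5.5}
$$
After we write $v=\sigma u+\alpha$ in (5.3), these three differences multiply quantities bounded by $C_\xi\,\rho(1+|u|)(1+c)$. By (2.1) and (4.6), the functions $\sqrt\rho(1+|u|)$, $\sqrt\rho(1+c)$ and $1+c$ are bounded in $L^2(\mathcal K)$. So the resulting errors are $O(\sqrt h)$ in $L^1$.

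It remains to treat $\alpha$ and $\Pi$. Let $l_j=|I_j\cap\mathcal K|$, so that $l_j\rho_j\le Ch$. By (5.1), $1/c\lesssim1+\rho^{-\theta}$ and $\int_{\mathcal K}c\le C$,
$$
\int_{\mathcal K}\big((\rho+a)|\alpha|+|\Pi|\big)dr\le C\sqrt D\,\Big(\sum l_j^2\rho_j(c_j^{-1}+c_j)\Big)^{1/2}\le C\sqrt D\;h^{(1-\theta)/2}. \tag{5.6}
$$
Integrate in time and use (4.6). ∎

**Lemma 8.** *For small $h$, $\displaystyle\int_0^T\!\!\int_{\mathcal K}\rho P\,dr\,dt\le C$.*

*Proof.* Take $\zeta\in C_c^1(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\mathcal K$. Test (5.3) for the pair $(u,P)$ with the Lipschitz function $\zeta X$. By (5.2), the two terms containing $\rho^2uv$ cancel, and
$$
\iint\zeta\rho r^2(\sigma P+\Pi)=\Big[\int\zeta X\rho u\,r^2dr\Big]_0^T-\iint X\big[\zeta'(\rho uv+\sigma P+\Pi)+\zeta(\sigma_rP-\rho r^2g)\big].
$$
The right side is bounded, by (4.6), (5.1) and (5.6). Since $\int_{I_j}\rho r^2dr=h$, (5.1) also gives
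$$
\int_{I_j}\zeta\rho r^2|\Pi|\,dr\le D_j+Ch\int_{I_j}\zeta\rho r^2a\,dr .
$$
By (5.5), for small $h$ we have $\sigma\ge r^2/2$ on $\operatorname{supp}\zeta\cap\{\rho\ge1\}$. Hence $a+P\le C(1+\sigma P)$ on $\operatorname{supp}\zeta$. The integral $A=\iint\zeta\rho r^2\sigma P$ therefore satisfies $A\le C+ChA$, and the claim follows. ∎

## 6. Proof of Theorem 1

We pass to subsequences as needed, exhausting $(0,\infty)^2$ by rectangles $(0,T)\times\mathcal K$.

**Strong convergence.** Let $\nu_{t,r}$ be the Young measure of $(\rho_h,\sqrt{\rho_h}u_h)$. By (4.6) and Lemma 8, $\langle\rho P+\rho u^2\rangle<\infty$ a.e.

For $\xi\neq0$, Lemma 2 gives $\sup_k|W_\xi|<\infty$. Thus $\rho|\eta^\xi|\le C_\xi\sqrt\rho$ and $|q^\xi|\le C_\xi\sqrt a$. For $\xi,\zeta\ne0$ it follows that
$$
|E_\xi|^2\le C_\xi(\rho+\rho u^2+P),\qquad |E_\xi\wedge E_\zeta|\le C_{\xi,\zeta}\,\rho .
$$
So, on each rectangle, the fields $r^2E_\xi$ are bounded in $L^2$, and their wedge products are bounded in $L^\gamma$ and hence equi-integrable. By Lemmas 6 and 7, their divergences are bounded measures plus terms tending to zero in $W^{-1,1}$. Bounded sets of measures are precompact in $W^{-1,1}$, by Arzelà–Ascoli.

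The div–curl lemma gives (3.3) at a.e. $(t,r)$ for all nonzero rational $\xi,\zeta$. By (3.2) and dominated convergence, it holds for all $\xi,\zeta$. Theorem 2 shows that the Young measure of $(\rho_h,m_h)$ is a Dirac mass, located at $(0,0)$ in the vacuum case. Hence
$$
(\rho_h,m_h)\to(\rho,m)\ \text{ a.e.},\qquad m=0\ \text{ on }\{\rho=0\}.
$$
Put $u=m/\rho$ where $\rho>0$ and $u=0$ elsewhere. Let $\mathcal M=m\mathbf x/r$, and define $X$ and $\Phi$ from $\rho$ as in §4.

**Energy.** By Hölder's inequality, (2.1) and (4.6),
$$
X_h\le\min(\bar M,\,Cr^{3-3/\gamma}). \tag{6.1}
$$
For a.e. $t$, the densities $\rho_h(t)$ converge a.e. and are bounded in $L^\gamma(r^2dr)$. So $X_h(t,r)\to X(t,r)$ for all $r$. Since $\gamma>6/5$, (6.1) gives an integrable majorant for $X_h^2/r^2$. Therefore $\mathcal G[\rho_h(t)]\to\mathcal G[\rho(t)]$.

Both energy inequalities now follow from (4.4)–(4.6), the bound $\mathcal G_h\le\mathcal G[\rho_h]$, and Fatou's lemma.

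**Convergence of the lower-order terms.** On each rectangle, $\sqrt{\rho_h}(1+|u_h|)$ is bounded in $L^2$. By Lemma 8, $\sqrt{\rho_h}(1+c_h)$ is bounded in $L^{2+2/\gamma}$. Their product $\rho_h(1+|u_h|)(1+c_h)$ is thus equi-integrable, and tends to zero in $L^1$ on $\{\rho=0\}$. On $\{\rho>0\}$ we have $u_h\to u$ a.e. By Vitali's theorem, $\rho_h$, $m_h$, $E_\xi$ and the first two terms on the right of (5.4) converge in $L^1$ to their values at $(\rho,u)$.

**The mass equation.** By (5.5) and (5.6), $\rho_hv_h\to mr^2$ in $L^1$ on each rectangle. By (5.1) and (6.1), $\int_0^\epsilon\rho_h(r^2+|v_h|)dr\to0$ as $\epsilon\to0$, uniformly in $h$ and $t\le T$. Since $v_h=0$ at $r=0$, (5.2) gives
$$
\iint(\rho\varphi_t+m\varphi_r)r^2dr\,dt+\int\rho_0\,\varphi(0,r)r^2dr=0\qquad\text{for all }\varphi\in C_c^1([0,\infty)^2). \tag{6.2}
$$

**The momentum equation.** Let $\varphi\in C^1_c([0,\infty)\times(0,\infty))$ be real, and let $\xi>0$. Put $(\eta,q)=\xi^{-1}\operatorname{Im}(\eta^\xi,q^\xi)$. Test the corresponding form of (5.4) with $\varphi$, and let $h\to0$.

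By Lemma 6 and (4.6), the measure contributes $O(\xi)$. By Lemma 1, $|\eta-u|\le\xi(u^2+e)$, so replacing $\eta$ by $u$ in the initial term also costs $O(\xi)$. Hence
$$
\Big|\iint\Big[r^2\big(\rho\eta\varphi_t+(\rho u\eta+q)\varphi_r\big)+\big(2r(q-au\eta_k)-\rho X\eta_u\big)\varphi\Big]+\int m_0\varphi(0,r)r^2dr\Big|\le C\xi\|\varphi\|_\infty,
$$
with $C$ independent of $\xi$. As $\xi\to0$, Lemma 1 gives
$$
\eta=\frac{F\sin\xi u}\xi\to u,\quad q=\frac{aH}\xi\cos\xi u\to P,\quad \eta_k=-H\sin\xi u\to0,\quad \eta_u=F\cos\xi u\to1 .
$$
These four functions are bounded by $|u|$, $P$, $1$ and $1$ respectively. The limit $(\rho,u)$ has finite energy, so dominated convergence yields
$$
\iint\Big[r^2\big(m\varphi_t+(\rho u^2+P)\varphi_r\big)+(2rP-\rho X)\varphi\Big]dr\,dt+\int m_0\varphi(0,r)r^2dr=0. \tag{6.3}
$$

Now let $\varphi\in C_c^1([0,\infty)^2)$ with $\varphi(t,0)=0$. Multiply it by a cutoff at scale $\epsilon$ that vanishes near $r=0$. The products $\varphi^\epsilon$ satisfy $|\varphi^\epsilon|\le Cr$ and $|\nabla\varphi^\epsilon|\le C$, uniformly in $\epsilon$. The functions $(|m|+\rho u^2+P)r^2$ and $\rho Xr$ are integrable on $(0,T)\times(0,\infty)$. So (6.3) holds for $\varphi$ as well.

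**Return to $\mathbb R^3$.** Given a scalar test function, insert its spherical mean in (6.2). Given a vector test function $\Psi$, insert in (6.3) the spherical mean $\varphi$ of $\Psi\cdot\mathbf x/r$. This $\varphi$ is $C^1$ and vanishes at $r=0$. By the divergence theorem, the spherical mean of $\operatorname{div}\Psi$ is $\varphi_r+2\varphi/r$. We obtain the weak mass and momentum equations in (1.1). Poisson's equation and the decay of $\Phi$ hold by the definition of $\Phi$. This proves Theorem 1. ∎
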